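\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newlist{rome}{enumerate}{2}
\setlist[rome]{label=\textnormal{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{constr}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\bA}{\mathbb A}
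\newcommand{\bB}{\mathbb B}
\newcommand{\bH}{\mathbb H}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bV}{\mathbb V}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Fold}{\mathrm{Fold}}
\newcommand{\Flat}{\mathrm{Flat}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\lc}{\mathrm{lc}}
\newcommand{\whi}{\mathrm{whi}}
\newcommand{\Eadj}{E_{\mathrm{adj}}}

\title[A strict model for horizontally complete multiple $\infty$-categories]{A strict model for horizontally complete double and $n$-uple $\infty$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which $n$-uple $\infty$-categories are obtained by completing a strict $n$-fold category in a single direction. For every $n\geq 2$, they are exactly those whose $\infty$-category of objects is an ordinary category, and they form a localization of the category of strict $n$-fold categories.

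When local completeness is imposed as well, no restriction remains: strict $n$-fold categories present all locally complete $n$-uple $\infty$-categories. In particular, strict double categories present $\infty$-equipments and monoidal $\infty$-categories. In all these statements it is enough to use $n$-fold categories whose cells are determined by their boundaries.

The reason is that horizontal completion creates new cells. We show that this is already visible for the weakly horizontally invariant replacement of Moser, Sarazola and Verdugo, and we give counterexamples to three statements about it.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the relation between strict double categories and double $\infty$-categories, and its analogue in every dimension. A double $\infty$-category is a category object in $\Cat_\infty$. Equivalently, it is a double Segal space that is complete in \emph{one} direction, which we draw horizontally. The asymmetry is dictated by the examples. For algebras, homomorphisms and bimodules, or for $\infty$-categories, functors and profunctors, completeness in the other direction would identify objects that are only Morita equivalent.

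In \cite{MSV}, Moser, Sarazola and Verdugo study a model structure on double categories that is designed to match this notion. Its fibrant objects are the \emph{weakly horizontally invariant} double categories, in which vertical morphisms can be transported along horizontal equivalences. Moser \cite{Moser} embeds the resulting homotopy theory into double $\infty$-categories. The image consists of truncated objects, so one may expect strict double categories to see only a small part of the $\infty$-categorical theory.

We show that the opposite is true. The nerve of a strict double category $\bA$ is a double Segal space, and so it maps to a universal double $\infty$-category $L\bA$, its \emph{completion}. No morphism of $\bA$ is inverted in this process. It only turns horizontal isomorphisms into identifications, after which vertical morphisms with isomorphic endpoints have to be composable. For a double groupoid with twelve objects, this already produces a space of squares equivalent to $\Omega^2S^2$; see Example~\ref{ex:sphere}. The completion makes sense for $n$-fold categories, with values in the $(n-1)$-fold category objects in $\Cat_\infty$, which are called \emph{$n$-uple $\infty$-categories}. Our first result describes its image and all mapping spaces in it.

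\begin{theoremA}\label{thmA}
Let $n\geq2$. An $n$-uple $\infty$-category is the completion of a strict $n$-fold category if and only if its $\infty$-category of objects is an ordinary category. The $\infty$-category of all such objects is the localization of the category of strict $n$-fold categories at the functors inverted by $L$.
\end{theoremA}

The functor $L$ does not identify horizontal morphisms related by an invertible globular square. The condition that does so is \emph{local completeness}, used by Ruit \cite{Ruit} for $n=2$. It removes the last restriction.

\begin{theoremA}\label{thmB}
Let $n\geq2$. The locally complete completion exhibits the $\infty$-category of all locally complete $n$-uple $\infty$-categories as a localization of the category of strict $n$-fold categories. The same holds for each of its accessible reflective subcategories.
\end{theoremA}

Both theorems remain true for \emph{flat} $n$-fold categories, in which every cell of dimension at least two is determined by its boundary. For $n=2$, such an object is just two categories on the same set of objects with a set of square-shaped boundaries, closed under identities and pasting. We deduce the following in Section~\ref{sec:applications}.

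\begin{theoremA}\label{thmC}
Completion exhibits
\begin{rome}
\item locally complete $\infty$-equipments as a localization of flat double categories,
\item $E_k$-monoidal $\infty$-categories as a localization of flat $(k+1)$-fold categories, for $k\geq 1$,
\item all $n$-uple $\infty$-categories as a localization of flat $(n+1)$-fold categories.
\end{rome}
\end{theoremA}

Earlier strict models add data, or use one direction of composition to encode homotopy types. Horel \cite{Horel} and Caviglia--Horel \cite{CH} rigidify Segal spaces and $n$-uple Segal spaces to strict objects internal to \emph{simplicial} sets. Barwick--Kan \cite{BK} and Arakawa \cite{Arakawa} present $\infty$-categories and monoidal $\infty$-categories by strict objects with a class of morphisms to be inverted. Fiore--Paoli \cite{FP} present spaces by $n$-fold categories, and Paoli \cite{Paoli} presents weak $n$-categories by weakly globular ones. Closest to this paper is the work of Guetta--Moser \cite{GM}. They replace one direction of a double category by its classifying space, and obtain Segal spaces and $(\infty,1)$-categories. In our results for $n=2$, both directions survive. Unlike \cite{Horel,CH,GM}, we do not construct a Quillen model structure on the strict objects, and we do not know whether one exists with our weak equivalences.

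The proof passes through \emph{partial} $n$-fold categories, in which vertical composites need not be defined. They can be made total by replacing objects with horizontally isomorphic copies, in the way that Hackney--Lynd \cite{HL} cover a partial group by a groupoid. The main step is to replace any multisimplicial set by a partial $n$-fold category with the same objects. We start from the category of simplices, as in Joyal's delocalization theorem \cite{Stevenson}. This introduces auxiliary morphisms, which have to become identities although no strict relation can say so. We kill them by attaching copies of a contractible partial monoid with two generators.

Finally, the creation of new squares affects the strict theory too. In \cite{MSV}, a replacement $j_\bA\colon\bA\to\bA^\whi$ is built by freely attaching vertical morphisms to horizontal equivalences, and the weak equivalences are described through it.

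\begin{theoremA}\label{thmD}
The double functor $j_\bA$ need not be full on squares, and $\bA^\whi$ need not be weakly horizontally invariant. There is a double biequivalence $F$ such that $F^\whi$ is not a double biequivalence.
\end{theoremA}

This contradicts Remark~3.13 and Propositions~3.15 and~3.19 of \cite{MSV}, in the numbering of the arXiv version. It does not contradict the existence of a model structure with the stated trivial fibrations and fibrant objects, which is obtained by another method in \cite{MSV2}. The proofs of Theorems~\ref{thmA}--\ref{thmC} do not use \cite{MSV}.

\subsection*{Outline}
Section~\ref{sec:prelim} sets up the completion functors. In Section~\ref{sec:main} we describe three elementary kinds of equivalences and state the main theorem, which contains Theorems~\ref{thmA} and~\ref{thmB}. The technical work on partial $n$-fold categories is done in Section~\ref{sec:partial}, and the proof is assembled in Section~\ref{sec:proof}. Section~\ref{sec:applications} contains the applications. In Section~\ref{sec:whi} we return to \cite{MSV} and prove Theorem~\ref{thmD}.

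\section{Multisimplicial preliminaries}\label{sec:prelim}

In this section we fix terminology and collect the formal properties of completion. Throughout, $n\geq2$ and $m=n-1$. We identify categories with their nerves, and sets with discrete spaces. We write $\tau S$ for the fundamental category of a simplicial set $S$. A \emph{Joyal equivalence} is a weak equivalence of the model structure for quasi-categories. We freely use that a pushout along a monomorphism is a homotopy pushout, both of sets and in this model structure.

\subsection{Strict objects and their completions}

\begin{notation}
Let $\cM$ be the category of presheaves of sets on $\Delta\times\Delta^{\times m}$. We write the values of $X\in\cM$ as $X_{p,q}$, with $p\in\Delta$ and $q=(q_1,\dots,q_m)$. The first direction is \textbf{horizontal} and the others are \textbf{vertical}. The simplicial set $X_{\bullet,q}$ is the $q$-th \textbf{row}. We abbreviate $(0,\dots,0)$ to $0$, write $V(q)=\prod_j\{0,\dots,q_j\}$, and denote representable presheaves by $\Delta[-]$. The same notation is used for presheaves of spaces.
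\end{notation}

\begin{defn}
An \textbf{$n$-fold category} is an object of $\cM$ whose Segal maps are bijective in every direction. It is \textbf{flat} if each of its cubes of dimension at least two is determined by its faces. This gives full subcategories $\Flat_n\subseteq\Fold_n\subseteq\cM$.
\end{defn}

\begin{defn}
An \textbf{$n$-uple $\infty$-category} is a presheaf of spaces $Y$ on $\Delta\times\Delta^{\times m}$ that is Segal in every direction and whose rows are complete Segal spaces. Equivalently, it is a functor $(\Delta^{\times m})^\op\to\Cat_\infty$ that is Segal in each variable; see \cite[\S3.3]{Haugseng}. We call $Y_{\bullet,0}$ its \textbf{$\infty$-category of objects}.

These form an $\infty$-category $\cD_n$. We write $\cD_n^\ord$ for the full subcategory on those $Y$ for which $Y_{\bullet,0}$ is equivalent to an ordinary category.
\end{defn}

By a \emph{reflective subcategory} of $\cD_n$ we always mean an accessible one, that is, the objects local for some set of maps. Since ordinary categories are the local objects for a set of maps in $\Cat_\infty$, the subcategory $\cD_n^\ord$ is an example. We call a functor a \emph{localization} if it exhibits its target as the $\infty$-categorical localization of its source at the maps that it inverts.

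\begin{defn}
Let $\cE\subseteq\cD_n$ be reflective. The \textbf{completion} $L_\cE\colon\cM\to\cE$ regards a presheaf of sets as a presheaf of spaces and reflects it into $\cE$. A map inverted by $L_\cE$ is an \textbf{$\cE$-equivalence}. We write $L=L_{\cD_n}$.
\end{defn}

\begin{prop}\label{prop:Mloc}
The functor $L_\cE\colon\cM\to\cE$ is a localization. Moreover, $(LX)_{\bullet,0}$ is the $\infty$-category presented by the simplicial set $X_{\bullet,0}$.
\end{prop}

\begin{proof}
Reflecting a simplicial set into complete Segal spaces exhibits $\Cat_\infty$ as the localization of simplicial sets at the Joyal equivalences \cite{JT}. For a combinatorial model category, passing to diagrams commutes with passing to the underlying $\infty$-category \cite[Proposition~1.3.4.25]{HA}. Hence $\cM\to\Fun((\Delta^{\times m})^\op,\Cat_\infty)$ is a localization. The functor $L_\cE$ is its composite with a reflection, and so is a localization.

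Evaluation at $q=0$ has the right adjoint $\cC\mapsto(q\mapsto\cC^{V(q)})$, whose values are Segal in each variable. Therefore evaluation at $0$ inverts the unit of the reflection onto $\cD_n$.
\end{proof}

We restrict localizations to subcategories by the following standard device.

\begin{lemma}\label{lem:deform}
Let $F\colon\cB\to\cE$ be a localization, $\cA\subseteq\cB$ a full subcategory, and $R\colon\cB\to\cA$ a functor. Suppose that $R$ is connected to $\id_\cB$, and $R|_\cA$ is connected to $\id_\cA$ within $\cA$, by zigzags of natural transformations inverted by $F$. Then $F|_\cA$ is a localization.
\end{lemma}

\begin{proof}
By $2$-out-of-$3$, the functor $R$ preserves the maps inverted by $F$. The zigzags show that $R$ and the inclusion induce inverse equivalences between the localizations of $\cA$ and $\cB$ at these maps.
\end{proof}

\subsection{Two tests for equivalences}

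\begin{lemma}\label{lem:segal}
A Joyal equivalence that is bijective on vertices is inverted by the reflection of simplicial spaces onto Segal spaces.
\end{lemma}

\begin{proof}
This reflection preserves the space of vertices, because $0$-coskeletal simplicial spaces are Segal. The induced map of Segal spaces is thus an equivalence in degree $0$. It becomes an equivalence after Rezk completion, so it is fully faithful by \cite[Theorem~7.7]{Rezk}. Hence it is an equivalence in degree $1$, and then in all degrees.
\end{proof}

\begin{lemma}\label{lem:tests}
A map in $\cM$ is a $\cD_n$-equivalence in each of the following cases.
\begin{rome}
\item It is a Joyal equivalence on every row.
\item For some vertical direction $j$ and all values of the other $n-1$ indices, the induced map of simplicial sets in direction $j$ is a Joyal equivalence that is bijective on vertices.
\end{rome}
\end{lemma}

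\begin{proof}
In case (i), the map is inverted by the reflection onto presheaves with complete Segal rows. In case (ii), it is inverted by the reflection onto presheaves that are Segal in direction $j$, by Lemma~\ref{lem:segal}. Both reflections are computed pointwise in the remaining indices, and both subcategories contain $\cD_n$.
\end{proof}

\subsection{Local completeness}

Let $J$ be the $m$-fold simplicial set with $J_q=\{0,1\}^{V(q)}$. For $m=1$ this is the free-living isomorphism.

\begin{defn}\label{def:lc}
An $n$-uple $\infty$-category $Y$ is \textbf{locally complete} if the source and target map $Y_{1,\bullet}\to Y_{0,\bullet}\times Y_{0,\bullet}$ is right orthogonal to the projections $J\times\Delta[q]\to\Delta[q]$ for all $q$. These objects form a reflective subcategory $\cD_n^\lc\subseteq\cD_n$.
\end{defn}

\begin{rem}\label{rem:lc2}
For $n=2$, this says that the horizontal morphisms between two fixed objects, with the globular squares between them, form a complete Segal space. This is local completeness as in \cite{Ruit}, where the two directions are transposed.

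Indeed, completeness of these fibres is the condition for $q=0$, and this case implies the others. To see this, let $A=\Delta[q]\sqcup_{V(q)}(J\times V(q))$. By Lemma~\ref{lem:segal}, the inclusion $A\to J\times\Delta[q]$ is left orthogonal to all maps of Segal spaces. The composite $A\to\Delta[q]$ is a pushout of copies of $J\to\Delta[0]$. We conclude by the cancellation property of left orthogonality classes.
\end{rem}

\begin{lemma}\label{lem:lc}
If all simplicial spaces of $Y\in\cD_n$ in some vertical direction $j$ are complete, then $Y$ is locally complete.
\end{lemma}

\begin{proof}
Fix the vertical indices other than the $j$-th. Then $J$ becomes a nonempty $0$-coskeletal simplicial set, so $J\times\Delta[q]\to\Delta[q]$ becomes a Joyal equivalence. Hence $Y_{1,\bullet}$ and $Y_{0,\bullet}\times Y_{0,\bullet}$ are both local for this projection, and so any map between them is right orthogonal to it.
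\end{proof}

\section{The strictification theorem}\label{sec:main}

We now introduce three operations that do not change the completion, and state the main result. Its proof needs the material of Section~\ref{sec:partial} and is given in Section~\ref{sec:proof}.

\subsection{Horizontal and vertical base change}

\begin{constr}\label{con:base}
Let $X\in\cM$. Given a levelwise surjection $P\to X_{0,\bullet}$ of $m$-fold simplicial sets, the \textbf{horizontal base change} of $X$ is
\[ (P^*_hX)_{p,q}=X_{p,q}\times_{(X_{0,q})^{p+1}}(P_q)^{p+1}. \]
Given a levelwise surjection $Z\to X_{\bullet,0}$ of simplicial sets that is bijective on vertices, the \textbf{vertical base change} of $X$ is
\[ (Z^*_vX)_{p,q}=X_{p,q}\times_{(X_{p,0})^{V(q)}}(Z_p)^{V(q)}. \]
We have $(P_h^*X)_{0,\bullet}=P$ and $(Z_v^*X)_{\bullet,0}=Z$.
\end{constr}

\begin{prop}\label{prop:base}
The projection $P_h^*X\to X$ is a $\cD_n$-equivalence, and the projection $Z_v^*X\to X$ is a $\cD_n^\lc$-equivalence.
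\end{prop}

\begin{proof}
On each row, the first projection is a pullback of a surjection of $0$-coskeletal simplicial sets. It is thus a trivial Kan fibration, and Lemma~\ref{lem:tests}(i) applies.

Write $f\colon X'\to X$ for the second projection, and let $Y$ be locally complete. Put $\overline Y_{p,q}=(Y_{0,q})^{p+1}$. Then $\Map(X,\overline Y)\simeq\Map(X_{0,\bullet},Y_{0,\bullet})$. Since $f_{0,\bullet}$ is an isomorphism, $f$ induces an equivalence on maps into $\overline Y$. It therefore suffices to show that $f$ is left orthogonal to $Y\to\overline Y$. Mapping spaces of diagrams are ends, so it is enough to show, for all $p$ and $p'$, that $f_{p,\bullet}$ is left orthogonal to
\[ E=Y_{p',\bullet}\longrightarrow (Y_{0,\bullet})^{p'+1}=B. \]
By the horizontal Segal condition, $E\to B$ is a pullback of a product of copies of the map in Definition~\ref{def:lc}. Taking colimits of representables, we see that it is right orthogonal to $J\times U\to U$ for every presheaf $U$.

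Choose a section of the surjection of sets $Z_p\to X_{p,0}$. It gives a section $s$ of $f_{p,\bullet}$. A cell of $X'_{p,\bullet}$ is a cell $x$ of $X_{p,\bullet}$ with a lift $z_v\in Z_p$ of each of its vertices $v$. Given also $\omega\in\{0,1\}^{V(q)}$, replace $z_v$ by the chosen lift whenever $\omega(v)=1$. This defines a homotopy $J\times X'_{p,\bullet}\to X'_{p,\bullet}$ over $X_{p,\bullet}$ from the identity to $sf_{p,\bullet}$.

Now fix a map $X_{p,\bullet}\to B$. On presheaves over $X_{p,\bullet}$, the functor $U\mapsto\Map_B(U,E)$ inverts the projections $J\times U\to U$. It thus identifies $J$-homotopic maps, and so inverts $f_{p,\bullet}$. This is the required orthogonality.
\end{proof}

\subsection{Ordinary categories of objects}

\begin{constr}\label{con:tau}
Let $\cM^\ord\subseteq\cM$ be the full subcategory on those $X$ for which $X_{\bullet,0}$ is a category. Regard simplicial sets as vertically constant objects of $\cM$. The degeneracies give a monomorphism $X_{\bullet,0}\to X$, and we put
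\[ X^\tau=X\sqcup_{X_{\bullet,0}}\tau X_{\bullet,0}. \]
The functor $(-)^\tau$ is left adjoint to the inclusion of $\cM^\ord$.
\end{constr}

\begin{lemma}\label{lem:tau}
The map $X\to X^\tau$ is a $\cD_n^\ord$-equivalence. If $X_{\bullet,0}\to\tau X_{\bullet,0}$ is a Joyal equivalence, then it is a $\cD_n$-equivalence.
\end{lemma}

\begin{proof}
For a simplicial set $S$ we have $\Map(S,Y)\simeq\Map(S,Y_{\bullet,0})$. If $Y_{\bullet,0}$ is ordinary, this space does not change when $S$ is replaced by $\tau S$. The pushout defining $X^\tau$ is taken along a monomorphism, which gives the first claim. Under the hypothesis of the second claim, $X\to X^\tau$ is a Joyal equivalence on every row.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $\cE$ be a reflective subcategory of $\cD_n$ that is contained in $\cD_n^\ord$ or in $\cD_n^\lc$. Then the restrictions
\[ L_\cE\colon\Fold_n\to\cE\qquad\text{and}\qquad L_\cE\colon\Flat_n\to\cE \]
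are localizations.
\end{theorem}

Theorem~\ref{thmB} is the case $\cE\subseteq\cD_n^\lc$. For Theorem~\ref{thmA}, note that $L$ sends $\Fold_n$ into $\cD_n^\ord$ by Proposition~\ref{prop:Mloc}. Hence $L$ agrees on $\Fold_n$ with $L_\cE$ for $\cE=\cD_n^\ord$, and a localization is essentially surjective.

\section{Partial \texorpdfstring{$n$}{n}-fold categories}\label{sec:partial}

This section is the technical core of the paper. We first explain how to make a partially defined vertical composition total. We then show that any object of $\cM$ can be given such a partial composition, one direction at a time.

\subsection{From partial to total composition}

Call a map of simplicial sets $S\to S'$ \emph{fully faithful} if $S_p\to S'_p\times_{(S'_0)^{p+1}}(S_0)^{p+1}$ is bijective for all $p$. For categories this is the usual notion.

\begin{defn}
Let $j$ be a vertical direction. An object $X\in\cM$ is \textbf{$j$-partial} if its Segal maps in direction $j$, formed with strict pullbacks, are fully faithful as maps of simplicial sets in the horizontal direction. It is a \textbf{partial $n$-fold category} if all its rows are categories and it is $j$-partial for every $j$.
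\end{defn}

\begin{prop}\label{prop:total}
Let $X$ be a partial $n$-fold category, and let $P\to X_{0,\bullet}$ be a levelwise surjection from an $m$-fold category. Then $P_h^*X$ is an $n$-fold category.
\end{prop}

\begin{proof}
The $q$-th row of $P_h^*X$ is the category whose set of objects is $P_q$ and whose hom-sets are those of $X_{\bullet,q}$. This gives the horizontal Segal condition. In a vertical direction, the Segal maps are functors. They are bijective on objects because $P$ is an $m$-fold category. The hom-sets of a strict pullback of categories are the pullbacks of the hom-sets. So the Segal functors act on hom-sets as those of $X$ do, that is, bijectively.
\end{proof}

\begin{notation}\label{not:t}
For $X\in\cM$, let $P=\coprod_{q,\,x\in X_{0,q}}\Delta[q]$. This is an $m$-fold category with a natural surjection onto $X_{0,\bullet}$. We put $tX=P_h^*X$.
\end{notation}

\subsection{A contractible partial monoid}

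The \emph{spine} of a $k$-simplex is the sequence of its $k$ consecutive edges. Following \cite{HL}, a simplicial set is \emph{edgy} if its simplices of positive dimension are determined by their spines. Edgy simplicial sets with one vertex are the partial monoids of \cite{BG}.

We use the following observation twice. If $\tau S$ is a groupoid, then $S$ presents an $\infty$-groupoid. If $S$ is also weakly contractible, then $S\to\Delta[0]$ is therefore a Joyal equivalence.

\begin{lemma}\label{lem:G}
There is an edgy simplicial set $G$ with one vertex and a nondegenerate edge $\theta$ such that $G\to\Delta[0]$ is a Joyal equivalence.
\end{lemma}

\begin{proof}
Let $G$ have one vertex, two nondegenerate edges $\theta,\theta'$, and two nondegenerate triangles. The first has spine $(\theta,\theta)$ and long edge $\theta$. The second has spine $(\theta,\theta')$ and degenerate long edge.

Every simplex is a degeneracy of one of these five. Deleting the degenerate edges from its spine tells us which one, and their positions tell us which degeneracy. So $G$ is edgy.

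Writing products in the order of the spine, the monoid $\tau G$ has relations $\theta\theta=\theta$ and $\theta\theta'=1$. Thus $\theta=\theta\theta\theta'=\theta\theta'=1$ and $\theta'=1$. Hence $|G|$ is a simply connected $2$-complex of Euler characteristic $1$, and so is contractible.
\end{proof}

\subsection{Subdivision in one direction}

Fix a vertical direction $j$, and write $\Delta\times\Delta^{\times m}=\cB\times\Delta$, where the last factor is direction $j$. Thus $\cB$ includes the horizontal direction. For $X\in\cM$ and $c\in\cB$, let $X_c$ be the simplicial set $k\mapsto X_{c,k}$. For $k\geq0$, let $X^k$ be the presheaf $c\mapsto X_{c,k}$ on $\cB$.

Let $I$ be the category of elements of $X$. Its objects are the triples $\sigma=(b_\sigma,k_\sigma,x_\sigma)$ with $x_\sigma\in X_{b_\sigma,k_\sigma}$. A morphism $\sigma\to\sigma'$ is a pair $(\beta\colon b_\sigma\to b_{\sigma'},\ \alpha\colon[k_\sigma]\to[k_{\sigma'}])$ with $(\beta,\alpha)^*x_{\sigma'}=x_\sigma$. Let $W\subseteq I$ be the wide subcategory on which $\alpha(k_\sigma)=k_{\sigma'}$.

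For $c\in\cB$, let $I_c$ be the category whose objects are the pairs $(\sigma,\gamma\colon c\to b_\sigma)$. It has a morphism $(\sigma,\gamma)\to(\sigma',\beta\gamma)$ for each $(\beta,\alpha)\colon\sigma\to\sigma'$. Let $W_c\subseteq I_c$ be the preimage of $W$. There is a functor to the category of simplices of $X_c$,
\[ \pi_c\colon I_c\to\Delta/X_c,\qquad(\sigma,\gamma)\mapsto([k_\sigma],\gamma^*x_\sigma). \]
Composing it with the last vertex map $\Delta/X_c\to X_c$ gives $\lambda_c\colon I_c\to X_c$, naturally in $c$. This map sends $W_c$ into the discrete simplicial subset $X_{c,0}$. Accordingly we have $W_c=\coprod_{v\in X_{c,0}}W_{c,v}$.

\begin{lemma}\label{lem:last}
The map $I_c\sqcup_{W_c}X_{c,0}\to X_c$ is a Joyal equivalence.
\end{lemma}

\begin{proof}
The category $W_{c,v}$ has the initial object $((c,0,v),\id_c)$, and so is weakly contractible. Hence the pushout presents the localization of $I_c$ at $W_c$.

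The functor $\pi_c$ has a left adjoint $([k],z)\mapsto((c,k,z),\id_c)$. The unit is the identity, and the counit at $(\sigma,\gamma)$ is $(\gamma,\id)$, which lies in $W_c$. Both functors respect the morphisms that preserve last vertices. So they induce inverse equivalences after localizing at these morphisms.

Finally, for every simplicial set $S$, the last vertex map exhibits $S$ as the localization of $\Delta/S$ at the inclusions $[0]\to[k]$ of last vertices. This is Joyal's theorem, proved in \cite{Stevenson}. By $2$-out-of-$3$, it is the same to invert all morphisms that preserve last vertices.
\end{proof}

The pushout in Lemma~\ref{lem:last} need not be edgy. We now replace the collapse of $W_c$ by a homotopy equivalent attachment that is.

\begin{constr}\label{con:s}
Let $W_{c,v}^\triangleright$ be $W_{c,v}$ with a terminal object adjoined. It contains the star $(\Ob\,W_{c,v})^\triangleright$, which has one edge from each object to the cone point. Put
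\[ Q_{c,v}=W_{c,v}^\triangleright\ \sqcup_{(\Ob\,W_{c,v})^\triangleright}\ \bigvee_{\Ob\,W_{c,v}}G, \]
where each edge of the star is sent to the edge $\theta$ in the corresponding copy of $G$. Define
\[ (s_jX)_c=I_c\sqcup_{W_c}\coprod_{v\in X_{c,0}}Q_{c,v}. \]
This is natural in $c$ and in $X$, and so gives a functor $s_j\colon\cM\to\cM$. There is a natural map $s_jX\to X$, which is $\lambda_c$ on $I_c$ and is constant at $v$ on $Q_{c,v}$.
\end{constr}

\begin{prop}\label{prop:s}
For every $X\in\cM$, the following hold.
\begin{rome}
\item The map $s_jX\to X$ is a $\cD_n$-equivalence, and $(s_jX)^0=X^0$.
\item Each $(s_jX)^k$ is the coproduct of $X^0$, included by degeneracies, and of representable presheaves on $\cB$.
\item The object $s_jX$ is $j$-partial.
\item If $X$ is $i$-partial for some $i\neq j$, then so is $s_jX$.
\end{rome}
\end{prop}

\begin{proof}
(i) The simplicial set $Q_{c,v}$ has one vertex. It is weakly contractible, being a pushout along a monomorphism of three weakly contractible simplicial sets. In $\tau Q_{c,v}$, the edges of the copies of $G$ are identities. So are the edges of $W_{c,v}$, because each forms a triangle with two edges of the star. Hence $Q_{c,v}\to\Delta[0]$ is a Joyal equivalence.

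Since $W_c\to I_c$ is a monomorphism, $(s_jX)_c\to I_c\sqcup_{W_c}X_{c,0}$ is a Joyal equivalence. By Lemma~\ref{lem:last}, so is $(s_jX)_c\to X_c$. All objects of $I_c$ lie in $W_c$, so this map is bijective on vertices. Now apply Lemma~\ref{lem:tests}(ii).

(ii) Consider the simplicial set with one vertex $*$ given by
\[ T=(I\sqcup_WW^\triangleright)\sqcup_{(\Ob\,I)^\triangleright}\bigvee_{\sigma\in\Ob\,I}G, \]
and write $\infty$ for the cone point of $W^\triangleright$. A $k$-simplex $y$ of $T$ that is not a degeneracy of $*$ is of exactly one of the following types:
\begin{enumerate}[label=(\alph*)]
\item a chain $\sigma_0\to\dots\to\sigma_k$ in $I$ whose arrows are not all identities;
\item a chain $\sigma_0\to\dots\to\sigma_l\to\infty=\dots=\infty$ with $l<k$, whose first $l$ arrows lie in $W$ and are not all identities;
\item a simplex of the copy of $G$ indexed by some $\sigma_0$, not a degeneracy of its vertex.
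\end{enumerate}
In each case put $b(y)=b_{\sigma_0}$. By Construction~\ref{con:s}, a $k$-simplex of $(s_jX)_c$ is either a degeneracy of a vertex $v\in X_{c,0}$, or a pair consisting of such a $y$ and a map $\gamma\colon c\to b(y)$. Maps in $\cB$ act by precomposition on $\gamma$. Hence
\begin{equation}\label{eq:dec}
(s_jX)^k=X^0\sqcup\coprod_y\Delta[b(y)].
\end{equation}
These decompositions are compatible with the simplicial structure of $T$, the summand $X^0$ lying over $*$.

(iii) We first show that $T$ is edgy. The spine of a simplex of type (a) or (b) contains a non-identity arrow of $I$, while that of a simplex of type (c) does not. In type (c), the spine contains a nondegenerate edge. This determines the copy of $G$, and then the simplex by Lemma~\ref{lem:G}. In types (a) and (b), the source of the first nondegenerate edge is $\sigma_0$, and the chain can be read off from there. A degenerate edge of the spine is an identity, an arrow of $I$ is itself, and an edge $\theta$ is the passage to $\infty$.

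By \eqref{eq:dec}, the target of the Segal map
\[ (s_jX)^k\longrightarrow(s_jX)^1\times_{X^0}\dots\times_{X^0}(s_jX)^1 \]
is a coproduct indexed by the $k$-tuples of edges of $T$. Since $T$ is edgy, distinct summands of the source go to distinct summands of the target. It is therefore enough to treat one summand at a time. On $X^0$ the map is the identity. On the summand of $y$ it is a map
\[ \iota\colon\Delta[b(y)]\longrightarrow E=\Delta[b(e_1)]\times_{X^0}\dots\times_{X^0}\Delta[b(e_r)], \]
where $e_1,\dots,e_r$ are the nondegenerate edges of the spine of $y$, in order. Indeed, the degenerate edges contribute factors $X^0$, which drop out.

In all three types, $b(e_1)=b(y)$ and the first component of $\iota$ is the identity. So the first projection $\rho$ is a retraction of $\iota$. Now fix the vertical indices in $\cB$. A representable presheaf then becomes a disjoint union of standard simplices. As $E$ is a subobject of a product of representables, its horizontal simplices are determined by their vertices. Let $z$ be a horizontal simplex of $E$ with vertices $\iota x_0,\dots,\iota x_p$. Then $\rho z$ has vertices $x_0,\dots,x_p$. Thus $\iota\rho z$ and $z$ have the same vertices, and so are equal. Since $\iota$ is injective, $\rho z$ is the only preimage of $z$. Hence $\iota$ is fully faithful.

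(iv) By \eqref{eq:dec}, each Segal map of $(s_jX)^k$ in direction $i$ is the coproduct of a Segal map of $X^0$ and of Segal maps of representables. The former is fully faithful by assumption, and the latter are bijective.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We use the results of Section~\ref{sec:partial} to strictify objects of $\cM^\ord$, and those of Section~\ref{sec:main} to reduce to that case.

\begin{theorem}\label{thm:S}
There is a functor $S\colon\cM^\ord\to\Flat_n$ with a natural $\cD_n$-equivalence $SX\to X$.
\end{theorem}

\begin{proof}
Put $X'=s_m\cdots s_1X$ and $SX=tX'$. The composite $SX\to X'\to X$ is a $\cD_n$-equivalence by Propositions~\ref{prop:base} and~\ref{prop:s}(i).

We use Proposition~\ref{prop:s}(ii) and induction on $j$. The $q$-th row of $s_j\cdots s_1X$ is the coproduct of standard simplices and of the row of $X$ with index $(0,\dots,0,q_{j+1},\dots,q_m)$, included by degeneracies. In particular, every row of $X'$ is the coproduct of standard simplices and of the category $\cC=X_{\bullet,0}$. So every row of $X'$ is a category. By Proposition~\ref{prop:s}(iii) and (iv), $X'$ is $j$-partial for every $j$. Hence $SX$ is an $n$-fold category by Proposition~\ref{prop:total}.

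It remains to check flatness. A cube of $SX$ that only involves vertical directions lies in a coproduct of representables, and so is determined by its vertices. Any other cube of dimension at least two is a morphism in a row of $SX$ with $q\neq0$. Its source and target are two of its faces, and they determine the summand of $X'_{\bullet,q}$ over which it lies. If this summand is a standard simplex, the morphism is determined by its source and target. If it is $\cC$, the morphism is determined by these together with any horizontal edge of the cube.
\end{proof}

\begin{prop}\label{prop:Mord}
Let $\cE$ be as in Theorem~\ref{thm:main}. Then $L_\cE\colon\cM^\ord\to\cE$ is a localization.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:Mloc}, we may apply Lemma~\ref{lem:deform} to $\cM^\ord\subseteq\cM$. If $\cE\subseteq\cD_n^\ord$, take $R=(-)^\tau$ and use Lemma~\ref{lem:tau}.

Suppose that $\cE\subseteq\cD_n^\lc$. For $X\in\cM$, take a copy of $\Delta[p]$ for each $p$ and each $x\in X_{p,0}$, and glue its vertices to those of $x$ in the set $X_{0,0}$. Let $Z$ be the resulting simplicial set. The natural map $Z\to X_{\bullet,0}$ is levelwise surjective and bijective on vertices.

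Let $\Gamma\subseteq Z$ be the union of $X_{0,0}$ and the spines of these simplices. This inclusion is a pushout of spine inclusions, so it is inner anodyne and $\tau\Gamma=\tau Z$. Since $\Gamma$ has dimension at most one, the map $\Gamma\to\tau\Gamma$ to the free category is also inner anodyne \cite[\S1.5.7]{Kerodon}. Hence $Z\to\tau Z$ is a Joyal equivalence.

Put $RX=(Z_v^*X)^\tau$. By Proposition~\ref{prop:base} and Lemma~\ref{lem:tau}, we have a natural zigzag of $\cE$-equivalences
\[ X\longleftarrow Z_v^*X\longrightarrow RX. \]
If $X\in\cM^\ord$, the left-hand map factors naturally through $RX$, by the adjunction of Construction~\ref{con:tau}. The resulting map $RX\to X$ lies in $\cM^\ord$, and it is an $\cE$-equivalence by $2$-out-of-$3$. So Lemma~\ref{lem:deform} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every $\cD_n$-equivalence is an $\cE$-equivalence. Starting from Proposition~\ref{prop:Mord}, apply Lemma~\ref{lem:deform} with the functor $S$ of Theorem~\ref{thm:S} to the full subcategories $\Fold_n$ and $\Flat_n$ of $\cM^\ord$.
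\end{proof}

\section{Applications}\label{sec:applications}

In this section we prove Theorem~\ref{thmC} and compute one completion. An \emph{$\infty$-equipment} is a double $\infty$-category in which every horizontal morphism has a companion and a conjoint.

\begin{proof}[Proof of Theorem~\ref{thmC}]
In each case we exhibit the $\infty$-category in question as a subcategory $\cE$ to which Theorem~\ref{thm:main} applies.

(i) Ruit \cite{Ruit} proves that, in a locally complete double Segal space, a morphism admitting a companion has a contractible space of extensions to the free-living companionship. The dual statement holds for conjoints. So the locally complete $\infty$-equipments are the objects of $\cD_2^\lc$ that are local for the inclusions of the free horizontal morphism into the free-living companionship and conjunction.

(ii) Consider those $Y\in\cD_{k+1}$ whose row $Y_{\bullet,q}$ is terminal whenever some $q_j$ is $0$. They form a reflective subcategory contained in $\cD_{k+1}^\ord$. They are the $k$-fold iterated monoids in $\Cat_\infty$, that is, the $E_k$-monoidal $\infty$-categories by the additivity theorem \cite[Theorem~5.1.2.2]{HA}.

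(iii) Identify $\cD_n$ with the reflective subcategory of $\cD_{n+1}$ of objects that are constant in the last direction. Constant Segal spaces are complete, so this subcategory lies in $\cD_{n+1}^\lc$ by Lemma~\ref{lem:lc}.
\end{proof}

No further reflection is needed to reach an individual object of these subcategories.

\begin{cor}
Every $E_k$-monoidal $\infty$-category is equivalent to $L\bA$ for a flat $(k+1)$-fold category $\bA$. Every locally complete $\infty$-equipment is the locally complete completion of a flat double category.
\end{cor}

\begin{proof}
Use essential surjectivity in Theorem~\ref{thm:main}, for $\cE=\cD_{k+1}^\ord$ and $\cE=\cD_2^\lc$.
\end{proof}

The next example shows how higher homotopy arises from a finite flat object. It is modelled on Dowker's complex of a relation \cite{Dowker}.

\begin{ex}\label{ex:sphere}
Let $\bA$ be the flat double groupoid whose objects are the twelve pairs $(x,y)$ of distinct elements of $\{1,2,3,4\}$. There is a unique horizontal morphism between objects with the same $x$, a unique vertical morphism between objects with the same $y$, and a square for each boundary.

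Let $U$ be the simplicial set of sequences in $\{1,2,3,4\}$ that omit at least one value, regarded as horizontally constant. It is the union of the four $0$-coskeletal simplicial sets on the subsets $\{1,2,3,4\}\setminus\{y\}$. If $P$ is their coproduct, then $\bA=P_h^*U$. Hence $L\bA\simeq LU$ is horizontally constant at the Segal space generated by $U$.

The four subobjects covering $U$ intersect as the faces of a tetrahedron do, and their nonempty intersections are contractible. So $|U|\simeq S^2$. As $\tau U$ is a groupoid, the Segal space generated by $U$ has four objects, and its mapping spaces are path spaces of $S^2$. Thus the space of squares of $L\bA$ whose boundary is the identity of an object is $\Omega^2S^2$. In $\bA$ there is only one such square.
\end{ex}

\section{Weakly horizontally invariant replacements}\label{sec:whi}

We finish by comparing completion with the constructions of \cite{MSV}, so $n=2$ from now on. The trivial fibrations considered there are compatible with our equivalences: they are composites of our two base changes.

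\begin{prop}
Let $F\colon\bA\to\bB$ be a double functor that is surjective on objects, full on morphisms in both directions, and fully faithful on squares. Then $F$ is a $\cD_2^\lc$-equivalence.
\end{prop}

\begin{proof}
The map $\bA_{0,\bullet}\to\bB_{0,\bullet}$ is levelwise surjective. Let $\bB'$ be the horizontal base change of $\bB$ along it. Then $F$ factors through $\bB'$, and $\bA_{\bullet,0}\to\bB'_{\bullet,0}$ is levelwise surjective and bijective on vertices. A cell of the vertical base change of $\bB'$ along this map is a grid in $\bB$ with compatible lifts of all its edges to $\bA$. Since $F$ is fully faithful on squares, this is the same as a grid in $\bA$. Now apply Proposition~\ref{prop:base} twice.
\end{proof}

We recall what we need from \cite{MSV}. Let $\Eadj$ be the free-living adjoint equivalence. The double category $\bA^\whi$ is obtained from $\bA$ by attaching a copy of $\bH\Eadj\to\bH^\simeq\Eadj$ along each horizontal adjoint equivalence. The double category $\bH^\simeq\Eadj$ has vertical equivalences in both directions between its two objects, and exactly one square for each boundary. A double functor out of $\bA$ that sends all horizontal adjoint equivalences to identities extends to $\bA^\whi$, by constant maps on the attached copies.

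We write $e_a$ and $\id_u$ for the identity squares of a horizontal morphism $a$ and a vertical morphism $u$. We write $\varphi\,|\,\psi$ for horizontal pasting, and $\varphi\,/\,\psi$ for vertical pasting with $\varphi$ on top. The following three examples prove Theorem~\ref{thmD}. The first two use the pinwheel of Dawson--Par\'e \cite{DP}, whose segments are oriented rightwards and downwards.
\begin{center}
\begin{tikzpicture}[x=1.5cm,y=-1.2cm,font=\small]
\draw (0,0) rectangle (3,3);
\draw (0,1)--(2,1) (2,0)--(2,2) (1,2)--(3,2) (1,1)--(1,3);
\foreach \x/\y in {0/0,2/0,3/0,0/1,1/1,2/1,1/2,2/2,3/2,0/3,1/3,3/3} \fill (\x,\y) circle (1.3pt);
\node[above] at (1,0) {$a$}; \node[above] at (2.5,0) {$a'$};
\node[above] at (0.5,1) {$b$}; \node[above] at (1.5,1) {$c$};
\node[below] at (1.5,2) {$f$}; \node[below] at (2.5,2) {$d$};
\node[below] at (0.5,3) {$g$}; \node[below] at (2,3) {$g'$};
\node[left] at (0,0.5) {$l$}; \node[left] at (0,2) {$l'$};
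\node[right] at (3,1) {$r$}; \node[right] at (3,2.5) {$r'$};
\node[right] at (2,0.5) {$u$}; \node[right] at (2,1.5) {$u'$};
\node[left] at (1,1.5) {$v$}; \node[left] at (1,2.5) {$v'$};
\node at (1,0.42) {$\alpha$}; \node at (2.6,1) {$\beta$}; \node at (2,2.62) {$\gamma$};
\node at (0.4,2) {$\delta$}; \node at (1.5,1.5) {$\zeta$};
\end{tikzpicture}
\end{center}

\begin{ex}[New squares]\label{ex:pin}
Let $\bP$ have the twelve marked points as objects. Its horizontal and vertical categories are freely generated by the segments, except that $c$ is inverted. Its squares are the five tiles and the squares $e_{(-)}$ and $\id_{(-)}$. No side of a tile is an identity, and no two tiles share a whole side. So these squares are closed under pasting, and $\bP$ is a finite flat double category.

In $\bP^\whi$, the copy of $\bH^\simeq\Eadj$ attached along $c$ gives a vertical morphism $w$ from the target of $c$ to its source. It also gives two squares. The square $\kappa$ has top $c$ and right side $w$, the square $\kappa'$ has bottom $c$ and left side $w$, and their other sides are identities. The pasting
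\begin{equation}\label{eq:pin}
\Bigl(\alpha\,/\,(e_b\,|\,\kappa)\,/\,\delta\Bigr)\ \Bigm|\ \Bigl(\bigl((\id_u\,/\,\kappa'\,/\,\zeta)\,|\,\beta\bigr)\,/\,\gamma\Bigr)
\end{equation}
is defined, the common side of its two halves being $v'vwu$. Its boundary is the outer boundary of the pinwheel, which bounds no square in $\bP$. Hence $j_\bP$ is not full on squares.
\end{ex}

\begin{ex}[New equivalences]
Take two copies of the pinwheel. Identify the four outer corners of the first to an object $x$, and those of the second to an object $y$. We define a flat double category $\bQ$ on the resulting objects.
\begin{rome}
\item The vertical category is the equivalence relation generated by the vertical segments.
\item The horizontal category is generated by the horizontal segments, inverses of the two copies of $c$, and morphisms $h\colon x\to y$ and $k\colon y\to x$. We impose $g'g=\id$ in both copies, $a'a=kh$ in the first, and $a'a=hk$ in the second.
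\item The squares are the ten tiles, their vertical inverses, and the identity squares.
\end{rome}
Comparing endpoints shows that no side of a tile is an identity, and that the horizontal sides of the tiles are pairwise distinct. It also shows that no left side of a tile is a right side of a tile or the inverse of one. So, apart from pasting with identity squares, a tile or inverse tile can only be pasted with its own inverse. Hence these squares are closed under pasting.

The only squares of $\bQ$ with identity vertical sides are the $e_{(-)}$, so its horizontal equivalences are isomorphisms. There is a functor from the horizontal category to the free category on $h$ and $k$. It sends the two copies of $a$ to $kh$ and $hk$, and the other segments to identities. It shows that no horizontal isomorphism connects the two copies.

Now collapse each copy to a point. This gives a double functor from $\bQ$ to the free horizontal isomorphism between $x$ and $y$, and it sends all horizontal adjoint equivalences to identities. It therefore extends to $\bQ^\whi$. So $\bQ^\whi$ has no vertical morphism from $x$ to $y$.

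On the other hand, \eqref{eq:pin} gives squares $kh\Rightarrow\id_x$ and $hk\Rightarrow\id_y$ in $\bQ^\whi$ with identity vertical sides. Each constituent of \eqref{eq:pin} is weakly vertically invertible, in the transposed sense of \cite[Definition~2.3]{MSV}. By the transpose of \cite[Lemma~A.1.1]{Moser}, such a square has a weak inverse with respect to any adjoint equivalence data on its vertical sides. It follows that such squares are closed under pasting, and that they are vertically invertible when their vertical sides are identities. Hence $h$ is a horizontal equivalence in $\bQ^\whi$.

If $\bQ^\whi$ were weakly horizontally invariant, we could transport the vertical identity of $y$ along $h$ and $\id_y$. This would give a vertical morphism from $x$ to $y$, a contradiction.
\end{ex}

\begin{ex}[New composites]
Let $\bA$ have objects $0,1,1',2$, a horizontal isomorphism $c\colon1\to1'$, vertical morphisms $u\colon0\to1$, $v\colon1'\to2$ and $w\colon0\to2$, and only identity squares. Let $\bV[2]$ be the free double category on two composable vertical morphisms. Let $F\colon\bA\to\bV[2]$ be the double functor that collapses $c$. It is surjective on objects and on vertical morphisms, full on horizontal morphisms, and fully faithful on squares. So it is a double biequivalence in the sense of \cite{MSV}.

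Let $\hat c\colon1\to1'$ be a vertical morphism attached along $c$. Then $F^\whi\hat c$ is attached along an identity. Hence there is a square from $F^\whi(v\hat cu)$ to $F^\whi w$ with identity top and bottom.

Collapsing $c$ also gives a double functor from $\bA$ to the free vertical category on a \emph{non-commuting} triangle. It extends to $\bA^\whi$, and sends $v\hat cu$ and $w$ to distinct morphisms. So there is no square from $v\hat cu$ to $w$ in $\bA^\whi$. Thus $F^\whi$ is not full on squares, and so is not a double biequivalence.
\end{ex}

\begin{thebibliography}{99}

\bibitem{Arakawa} K.~Arakawa, \emph{Monoidal relative categories model monoidal $\infty$-categories}, preprint, 2025.

\bibitem{BK} C.~Barwick and D.~M.~Kan, \emph{Relative categories: another model for the homotopy theory of homotopy theories}, Indag. Math. 23 (2012).

\bibitem{BG} C.~Broto and A.~Gonzalez, \emph{An extension theory for partial groups}, arXiv:2105.03457.

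\bibitem{CH} G.~Caviglia and G.~Horel, \emph{Rigidification of higher categorical structures}, arXiv:1511.01119.

\bibitem{DP} R.~Dawson and R.~Par\'e, \emph{General associativity and general composition for double categories}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. 34 (1993).

\bibitem{Dowker} C.~H.~Dowker, \emph{Homology groups of relations}, Ann. of Math. 56 (1952).

\bibitem{FP} T.~M.~Fiore and S.~Paoli, \emph{A Thomason model structure on the category of small $n$-fold categories}, Algebr. Geom. Topol. 10 (2010).

\bibitem{GM} L.~Guetta and L.~Moser, \emph{Double categorical model of $(\infty,1)$-categories}, arXiv:2412.15715.

\bibitem{HL} P.~Hackney and J.~Lynd, \emph{Higher Segal spaces and partial groups}, arXiv:2507.05437.

\bibitem{Haugseng} R.~Haugseng, \emph{Higher categories}, arXiv:2401.14311.

\bibitem{Horel} G.~Horel, \emph{A model structure on internal categories in simplicial sets}, Theory Appl. Categ. 30 (2015).

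\bibitem{JT} A.~Joyal and M.~Tierney, \emph{Quasi-categories vs Segal spaces}, Contemp. Math. 431 (2007).

\bibitem{HA} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem{Kerodon} J.~Lurie, \emph{Kerodon}, \url{https://kerodon.net}.

\bibitem{Moser} L.~Moser, \emph{A double $(\infty,1)$-categorical nerve for double categories}, arXiv:2007.01848.

\bibitem{MSV} L.~Moser, M.~Sarazola and P.~Verdugo, \emph{A model structure for weakly horizontally invariant double categories}, arXiv:2007.00588.

\bibitem{MSV2} L.~Moser, M.~Sarazola and P.~Verdugo, \emph{Double categorical equivalences}, arXiv:2509.23181.

\bibitem{Paoli} S.~Paoli, \emph{Simplicial Methods for Higher Categories}, Springer, 2019.

\bibitem{Rezk} C.~Rezk, \emph{A model for the homotopy theory of homotopy theory}, Trans. Amer. Math. Soc. 353 (2001).

\bibitem{Ruit} J.~Ruit, \emph{Homotopy coherent companionships and conjunctions}, arXiv:2408.14335.

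\bibitem{Stevenson} D.~Stevenson, \emph{Covariant model structures and simplicial localization}, arXiv:1512.04815.

\end{thebibliography}

\end{document}
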